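# Determinants of path generating functions with arbitrary shift and starting height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cigler and Krattenthaler evaluated four families of determinants built from generating functions for paths with up-steps, down-steps and level steps. Their formulae cover the shifts $0$ and $1$. We treat every shift $\alpha$, every order, and every position of the reflecting line. The answer is an explicit determinant of order $\alpha$, and of order at most $\alpha/2$ in the Hankel case. As a consequence we obtain the exact degrees and growth constants of the quasi-polynomials given by Hankel determinants of Catalan convolution powers and of binomial coefficients. We also prove that the Hankel determinants for non-negative paths from height $l$ to height $k$ are bounded if and only if $k+1$ and $l+1$ are coprime. In that case they take only the values $0$ and $\pm1$.

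## 1. Introduction

Hankel determinants of path counting numbers are often far simpler than their entries. For the Catalan numbers, the determinant $\det_{0\le i,j\le n-1}(C_{i+j+\alpha})$ equals $1$, $1$, $n+1$ for the *shifts* $\alpha=0,1,2$. When the paths end above the axis, many of the determinants vanish, and the others are organised by residue classes of $n$. The subject of this paper is that pattern for an arbitrary shift.

We use the notation of Cigler and Krattenthaler [6]. A *three-step path* has steps $(1,1)$, $(1,0)$, $(1,-1)$, of weights $1$, $x+y$, $xy$, respectively. Let $\mathcal P_m(l,k)$ be the total weight of these paths from $(0,l)$ to $(m,k)$, and let $\mathcal P^+_m(l,k)$ be the total weight of those which stay weakly above the horizontal axis. Both are homogeneous of degree $m+l-k$ in $x,y$. We therefore lose nothing by putting
$$xy=1,\qquad c=x+y,$$
as we do throughout.

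The main theorems of [6] (Theorems 8–11 there) evaluate
$$\det_{0\le i,j\le n-1}\big(\mathcal P_{j+\alpha}(i,k)-t\,\mathcal P_{j+\alpha}(-i-d,k)\big)\tag{1.1}$$
for $d\in\{0,2\}$ and $\alpha\in\{0,1\}$. Special values of $t$ give the Hankel determinants of $\mathcal P^+_{m+\alpha}(0,k)$ and $\mathcal P_{m+\alpha}(0,k)$. In a remark following their Theorem 4, the authors express doubt that these have a reasonable formula for general $\alpha$.

The best results in this direction that we know of are due to Chern and Shi [3], who proved conjectures of Cigler [5]. For $\mathcal P^+_m(0,k)$ they settle $\alpha=2$, and for $\alpha\le k+1$ they settle the two residue classes $n\equiv0,-\alpha\pmod{k+1}$. They have similar results for a companion sequence. Han and Yang [10] obtain the shifts $-1,1,2$ of any sequence from its Hankel continued fraction. Yu [16] and Sun [14] study an additional weight on the axis, and Krattenthaler and Yaqubi [13] treat paths with a free end point.

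Our main result, Theorem 7, determines (1.1) for all $n,k,d,\alpha$ and $t$. In the Hankel cases it can be sharpened, and we state these first. Define polynomials $F_m$ by $F_m(z+z^{-1})=(z^m-z^{-m})/(z-z^{-1})$. Empty determinants equal $1$, and coefficients of power series with negative index equal $0$.

**Theorem 1.** *Let $n\ge1$ and $k,\alpha\ge0$, and put $K=k+1$. Let $N$ be an integer nearest to $(n+\alpha/2)/K$, and put $a=NK-n$ and $b=\alpha-a$. If $a,b\ge0$, then*
$$\det_{0\le i,j\le n-1}\big(\mathcal P^+_{i+j+\alpha}(0,k)\big)=(-1)^{N\binom K2+ak}\left(\frac{F_{(N+1)K}(c)}{F_K(c)}\right)^{\alpha}\det_{0\le i,j\le a-1}(f_{b-a+1+i+j}),\tag{1.2}$$
*where $\sum_s f_sX^s=F_{NK}(c-X)/F_{(N+1)K}(c-X)$. Otherwise the determinant is zero.*

**Theorem 2.** *Let $n,k\ge1$ and $\alpha\ge0$. Put $m_N=Nk$ for even $N$ and $m_N=Nk+1$ for odd $N$, and let*
$$Q_N(z+z^{-1})=\begin{cases}\dfrac{z^{(N+1)k}+z^{-(N+1)k}}{z^k+z^{-k}}&N\text{ even},\\[3mm](z-z^{-1})\dfrac{z^{(N+1)k}-z^{-(N+1)k}}{z^k+z^{-k}}&N\text{ odd}.\end{cases}$$
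*Choose $N\ge0$ with $m_{N-1}+m_N\le2n+\alpha\le m_N+m_{N+1}$, and put $a=m_N-n$ and $b=\alpha-a$. If $a,b\ge0$, then*
$$\det_{0\le i,j\le n-1}\big(\mathcal P_{i+j+\alpha}(0,k)\big)=(-1)^{k\lfloor N/2\rfloor+N\binom{k+1}2+a(k+N-1)}\,Q_N(c)^\alpha\det_{0\le i,j\le a-1}(f_{b-a+1+i+j}),\tag{1.3}$$
*where $\sum_sf_sX^s=Q_{N-1}(c-X)/Q_N(c-X)$. Otherwise the determinant is zero.*

*Remarks.* (1) By (3.3) below, the determinants on the right may be traded for determinants of order $b$. Thus order $\min(a,b)\le\alpha/2$ suffices, whatever $n$ and $k$ are.

(2) The extreme cases $a=0$ and $b=0$ of (1.2) are products. They comprise [6, Theorems 1 and 2] and the general-shift formula [3, Theorem 1.4].

Theorem 1 of [6] says that the unshifted determinants for starting height $0$ are $0$ or $\pm1$. Our third theorem identifies all starting heights for which this persists.

Let $K=k+1$ and $L=l+1$, and write $\langle m\rangle_K$ for the distance from $m$ to the nearest multiple of $2K$. Define a multigraph $\Gamma_n$ on the vertices $\circ,1,\dots,k,1',\dots,l'$. For each $m=n+1,\dots,n+k+l$ it has an edge joining $\langle m\rangle_K$ to $\langle m\rangle_L'$. Here $0$, $K$, $0'$ and $L'$ all stand for $\circ$.

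**Theorem 3.** *Let $k,l\ge0$ and $H_n=\det_{0\le i,j\le n-1}\big(\mathcal P^+_{i+j}(l,k)\big)$. The $H_n$ are integers independent of $c$.*

*(i) If $\gcd(K,L)=1$, then $H_{n+2KL}=H_n$, and*
$$H_n=\begin{cases}\pm1&\text{if $\Gamma_n$ is a tree},\\0&\text{otherwise}.\end{cases}$$

*(ii) If $h=\gcd(K,L)>1$, then $(H_n)$ is unbounded. More precisely, $|H_{jKL}|=(j\min(K,L)+1)^{h-1}$ for $j\ge1$.*

Section 2 translates paths into Laurent polynomials. Section 3 contains two determinant lemmas, and Section 4 the integrality lemma behind Theorem 3. In Section 5 we evaluate (1.1). Section 6 treats four Hankel families at once and proves Theorems 1–3. Specialisations, among them the exact degrees for Catalan convolution powers and binomial coefficients, are in Section 7. Some questions are collected in Section 8.

## 2. Three-step paths and Laurent polynomials

We work over a field of characteristic zero containing $c$ and $t$. Unless a value is specified, $c$ is an indeterminate. Put $u=z+z^{-1}$, so that polynomials in $u$ are the Laurent polynomials invariant under $z\mapsto z^{-1}$. For such a polynomial $g$, let $g_v=g_{-v}$ be the coefficient of $z^v$. Put $e_0=1$ and $e_v=z^v+z^{-v}$ for $v\ge1$. Then $e_v$ is monic of degree $v$ in $u$.

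The definition of the weights and the reflection principle give
$$\mathcal P_m(l,k)=\big((u+c)^m\big)_{k-l},\qquad\mathcal P^+_m(l,k)=\mathcal P_m(l,k)-\mathcal P_m(-l-2,k).\tag{2.1}$$
Extracting the coefficient of $z^{k+1}$ from $(z-z^{-1})F_{l+1}\,g$, we find
$$(F_{l+1}g)_k-(F_{l+1}g)_{k+2}=g_{k-l}-g_{k+l+2}.\tag{2.2}$$

For fixed $k,d,t$ and $i\in\mathbb Z$, define the linear functional
$$\Lambda_i(g)=g_{i-k}-t\,g_{i+k+d}.\tag{2.3}$$
The $(i,j)$-entry in (1.1) is $\Lambda_i((u+c)^{j+\alpha})$. By column operations, (1.1) is therefore the case $q=(u+c)^\alpha$ of
$$D_n(q)=\det_{0\le i,j\le n-1}\big(\Lambda_i(u^jq)\big).\tag{2.4}$$
We shall allow $q$ to be any monic polynomial of degree $\alpha$.

The Hankel cases are
$$(d,t)\in\{(2,1),\ (1,1),\ (1,-1),\ (0,-1)\}.\tag{2.5}$$
In these cases put $\mathcal L=\Lambda_0$ if $d>0$, and $\mathcal L=\frac12\Lambda_0$ if $d=0$. In the order of (2.5), the moments $\mu_m=\mathcal L((u+c)^m)$ are
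$$\mathcal P^+_m(0,k),\qquad\mathcal P_m(0,k)-\mathcal P_m(0,k+1),\qquad\mathcal P_m(0,k)+\mathcal P_m(0,k+1),\qquad\mathcal P_m(0,k).\tag{2.6}$$
The third sequence is the companion sequence of [3].

We have $\Lambda_0(u^ig)=\sum_s\binom is\Lambda_{i-2s}(g)$. Since $t^2=1$, we also have $\Lambda_{-j-d}=-t\Lambda_j$, which gives $\Lambda_{-1}=0$ when $d=2$. Hence, for $i\ge1$,
$$\mathcal L(u^ig)=\Lambda_i(g)+\big(\text{a fixed linear combination of }\Lambda_0(g),\dots,\Lambda_{i-1}(g)\big).\tag{2.7}$$

## 3. Determinants modulo a polynomial

Let $q$ be monic of degree $\alpha$. We write $[R_1,\dots,R_\alpha]_q$ for the determinant of the coefficient vectors of the remainders of $R_1,\dots,R_\alpha$ modulo $q$, in the basis $1,u,\dots,u^{\alpha-1}$. Multiplying every $R_i$ by $R$ multiplies this bracket by $\prod_{q(\lambda)=0}R(\lambda)$, roots being counted with multiplicity. For $q=(u+c)^\alpha$ the bracket is a Wronskian:
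$$[R_1,\dots,R_\alpha]_{(u+c)^\alpha}=\det_{1\le i,j\le\alpha}\left(\frac{R_i^{(j-1)}(-c)}{(j-1)!}\right).\tag{3.1}$$

For $a+b=\alpha$ we abbreviate
$$W_{a,b}(R,Q;q)=[u^{a-1}R,\dots,uR,R,\,Q,uQ,\dots,u^{b-1}Q]_q.\tag{3.2}$$
Let $q=X^\alpha$ with $X=u+c$. We may replace the powers of $u$ in (3.2) by powers of $X$, and $R,Q$ may be power series in $X$. Suppose that both have non-zero constant term, and write $R/Q=\sum f_sX^s$ and $Q/R=\sum\tilde f_sX^s$. Dividing all entries by $Q$, respectively by $R$, gives
$$\begin{aligned}W_{a,b}(R,Q;X^\alpha)&=(-1)^{ab}\,\big(Q|_{X=0}\big)^\alpha\det_{0\le i,j\le a-1}(f_{b-a+1+i+j})\\&=(-1)^{\binom a2}\big(R|_{X=0}\big)^\alpha\det_{0\le i,j\le b-1}(\tilde f_{a+j-i}).\end{aligned}\tag{3.3}$$

The next two lemmas are variants of Christoffel's formula for orthogonal polynomials. See [12] for that formula and its history, and [14, 16] for versions modulo a polynomial.

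Both lemmas rest on one observation. Let $\Lambda_0,\Lambda_1,\dots$ be arbitrary linear functionals. Let $\Phi$ send a polynomial $g$ of degree less than $n+\alpha$ to the vector consisting of $\Lambda_0(g),\dots,\Lambda_{n-1}(g)$ followed by the $\alpha$ coefficients of $g\bmod q$. Its determinant is the same in every basis of monic polynomials of degrees $0,1,\dots,n+\alpha-1$. The basis $1,\dots,u^{\alpha-1},q,uq,\dots,u^{n-1}q$ yields
$$\det\Phi=(-1)^{n\alpha}D_n(q).\tag{3.4}$$
In particular, $D_n(q)=0$ if more than $\alpha$ linearly independent polynomials of degree less than $n+\alpha$ are annihilated by $\Lambda_0,\dots,\Lambda_{n-1}$.

**Lemma 4.** *Let $\pi_v$ be monic of degree $v$ for $v\ge0$. Let $\rho$ be a permutation of the non-negative integers such that $\Lambda_i(\pi_v)=0$ for $0\le i<\rho(v)$. Put*
$$\gamma_{\rho(v)}=(-1)^{\#\{w<v\,:\,\rho(w)>\rho(v)\}}\Lambda_{\rho(v)}(\pi_v),\qquad S=\{0\le v<n+\alpha:\rho(v)\ge n\}.$$
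*Then $|S|\ge\alpha$. If $|S|>\alpha$, then $D_n(q)=0$. If $S=\{v_1<\dots<v_\alpha\}$, then*
$$D_n(q)=(-1)^{n\alpha}\gamma_0\cdots\gamma_{n-1}\,[\pi_{v_1},\dots,\pi_{v_\alpha}]_q.$$

*Proof.* At most $n$ indices $v$ satisfy $\rho(v)<n$, so $|S|\ge\alpha$. The $\pi_v$ with $v\in S$ are annihilated by $\Lambda_0,\dots,\Lambda_{n-1}$, which settles the case $|S|>\alpha$.

If $|S|=\alpha$, arrange the basis $(\pi_v)_{v<n+\alpha}$ in the order $\rho^{-1}(0),\dots,\rho^{-1}(n-1),v_1,\dots,v_\alpha$. The matrix of $\Phi$ becomes block lower triangular. Its first diagonal block is triangular with diagonal entries $\Lambda_i(\pi_{\rho^{-1}(i)})$, and the second has determinant $[\pi_{v_1},\dots,\pi_{v_\alpha}]_q$. The signs in $\gamma_0,\dots,\gamma_{n-1}$ count the inversions of the rearrangement. Now apply (3.4). ∎

**Lemma 5.** *Let $\mathcal L$ be a linear functional. Let $0=m_0<m_1\le m_2\le\cdots$ be integers with $m_{N-1}<m_{N+1}$ for $N\ge1$. Suppose that $Q_N$ is monic of degree $m_N$, and that*
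$$\mathcal L(u^iQ_N)=0\quad(0\le i<m_{N+1}-1),\qquad\mathcal L(u^{m_{N+1}-1}Q_N)=\eta_N\ne0.$$
*Put $\delta_M=m_{M+1}-m_M$ and $\varepsilon_N=\prod_{M=0}^{N-1}(-1)^{\binom{\delta_M}2}\eta_M^{\delta_M}$. Given $n\ge1$, choose $N\ge0$ with*
$$m_{N-1}+m_N\le2n+\alpha\le m_N+m_{N+1},\tag{3.5}$$
*the first inequality being void for $N=0$. Put $a=m_N-n$ and $b=\alpha-a$. If $a,b\ge0$, then*
$$\det_{0\le i,j\le n-1}\big(\mathcal L(u^{i+j}q)\big)=(-1)^{n\alpha}\varepsilon_N\,\eta_{N-1}^{-a}\,W_{a,b}(Q_{N-1},Q_N;q).$$
*Otherwise the determinant is zero.*

*Remark.* For $\alpha=0$ this is the known evaluation of Hankel determinants from a Hankel continued fraction [9]. For $q=u$ and $q=u^2$, the determinants are evaluated in another form in [10].

*Proof.* We use (3.4) with the functionals $g\mapsto\mathcal L(u^ig)$. Write $m=m_N$, so that $n+\alpha=m+b$.

Consider the polynomials $u^jQ_N$ for $0\le j<b$, and $u^jQ_{N-1}$ for $0\le j<a$. By (3.5), they all have degree less than $n+\alpha$ and are annihilated by the first $n$ functionals. If $a<0$ then $b>\alpha$, and if $b<0$ then $a>\alpha$. In either case the determinant vanishes.

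Now let $a,b\ge0$, which forces $N\ge1$, and write $\eta=\eta_{N-1}$. The polynomials $u^jQ_M$ with $M<N$ and $0\le j<\delta_M$ are monic of degrees $0,\dots,m-1$. Applying the first $m$ functionals to them gives a block triangular matrix. Its $M$-th diagonal block has $\eta_M$ on the antidiagonal and zeroes above it. Hence
$$\det_{0\le i,j\le m-1}\big(\mathcal L(u^{i+j})\big)=\varepsilon_N.\tag{3.6}$$

For $0\le j<m$, let $r_j=u^jQ_{N-1}-A_jQ_N$ be the remainder of $u^jQ_{N-1}$ modulo $Q_N$. Then $\deg A_j\le j+m_{N-1}-m$. If $i+j\le m-1$, then $\deg(u^iA_j)\le m_{N-1}-1<m_{N+1}-1$, and so
$$\mathcal L(u^ir_j)=\mathcal L(u^{i+j}Q_{N-1}).$$
Thus $\big(\mathcal L(u^ir_{m-1-j})\big)_{0\le i,j\le m-1}$ is lower triangular with diagonal entries $\eta$. Comparison with (3.6) shows that
$$r_{m-1},\dots,r_0,\ Q_N,\dots,u^{b-1}Q_N$$
is a basis with determinant $\eta^m/\varepsilon_N$ relative to the monomials. In this basis $\Phi$ is block lower triangular, with determinant
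$$\eta^n\,[r_{a-1},\dots,r_0,Q_N,\dots,u^{b-1}Q_N]_q.$$
For $j<a$, the first inequality in (3.5) gives $\deg A_j<b$. We may therefore replace $r_j$ by $u^jQ_{N-1}$ in this bracket. The claim follows from (3.4) and $m-n=a$. ∎

## 4. Sums of palindromes

For $m\in\mathbb Z$ and $r\ge0$, let $\mathcal B(m,r)$ be the additive group generated by $z^mu^j$, $0\le j<r$. It consists of the integer Laurent polynomials that have exponents in $[m-r+1,m+r-1]$ and are invariant under the reflection $\sigma_m:z^v\mapsto z^{2m-v}$. A subgroup of $\mathbb Z[z,z^{-1}]$ is *saturated* if the quotient by it is torsion-free.

**Lemma 6.** *Every finite sum of groups $\mathcal B(m,r)$ is saturated.*

The reflection step in the proof is akin to the "transmission" of interval pairings used by Agol, Hass and Thurston [1].

*Proof.* We use induction on the sum of the parameters $r$, discarding summands with $r=0$. The empty sum is saturated. Call $m-r+1$ the left end of $\mathcal B(m,r)$, and let $\lambda$ be the smallest left end that occurs.

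Suppose that two summands $\mathcal B(m,r)$ and $\mathcal B(m',r')$, with $r'\le r$, have left end $\lambda$. If $r'=r$, they coincide, and we delete one. If $r'<r$, then $f+\sigma_mf\in\mathcal B(m,r)$ for every $f\in\mathcal B(m',r')$. The sum is therefore unchanged if we replace $\mathcal B(m',r')$ by its mirror image $\mathcal B(2m-m',r')$, whose left end is $\lambda+2(r-r')>\lambda$. Repeating this, we may assume that exactly one summand, $\mathcal B(m,r)$, has left end $\lambda$.

The sum now equals $\mathbb Zg+\mathcal M'$, where $g=z^mu^{r-1}$ and $\mathcal M'$ is obtained by lowering $r$ to $r-1$. The coefficient of $z^\lambda$ is $1$ in $g$, and $0$ in every element of $\mathcal M'$. Suppose that $\nu f\in\mathbb Zg+\mathcal M'$ with $\nu\ge1$, and let $s$ be the coefficient of $z^\lambda$ in $f$. Then $\nu(f-sg)\in\mathcal M'$, and by induction $f-sg\in\mathcal M'$. ∎

## 5. Main theorems, I

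Let $k,d\ge0$, and suppose that $p=2k+d$ is positive. Put
$$\Psi_v=\sum_{0\le s\le v/p}t^s\,e_{v-sp},$$
so that $\Psi_v=0$ for $v<0$. For $v=Mp+r$ with $M\ge0$ and $0\le r<p$, define $\pi_v$ and $\rho(v)$ by the following table.

| line | range of $r$ | $\pi_v$ | $\rho(v)$ |
|---|---|---|---|
| 1 | $r=0$ | $\Psi_v$ | $Mp+k$ |
| 2 | $1\le r\le k$ and $r<k+d$ | $\Psi_v+\Psi_{Mp-r}$ | $Mp+k-r$ |
| 3 | $k<r<k+d$ | $\Psi_v$ | $Mp+k+r$ |
| 4 | $r>k$ and $r\ge k+d$ | $\Psi_v+t\,\Psi_{(M+1)p-r}$ | $(M+1)p+k-r$ |
| 5 | $r=k$ and $d=0$ | $e_v$ | $Mp$ |

With $M$ and $r$ in the same ranges, put
$$\gamma_{Mp+r}=\begin{cases}(-1)^{k-r}&0\le r\le k,\\(-1)^{p-1-r}\,t&k<r\le2k,\\1&r>2k.\end{cases}\tag{5.1}$$
There is one exception: if $d=0$, then $\gamma_0=(-1)^k(1-t)$, and $\gamma_{Mp}=(-1)^{k+1}t$ for $M\ge1$.

**Theorem 7.** *Let $n\ge1$ and $\alpha\ge0$. If $k\ge1$ and the interval $[n,n+\alpha]$ contains no integer congruent to $0$ or $k+1$ modulo $p$, then the determinant (1.1) vanishes. In all other cases the set $\{0\le v<n+\alpha:\rho(v)\ge n\}$ has exactly $\alpha$ elements $v_1<\dots<v_\alpha$, and*
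$$\begin{aligned}\det_{0\le i,j\le n-1}&\big(\mathcal P_{j+\alpha}(i,k)-t\,\mathcal P_{j+\alpha}(-i-d,k)\big)\\&=(-1)^{n\alpha}\gamma_0\cdots\gamma_{n-1}\det_{1\le i,j\le\alpha}\left(\frac{\pi_{v_i}^{(j-1)}(-c)}{(j-1)!}\right).\end{aligned}\tag{5.2}$$
*The last determinant is a non-zero polynomial in $c$ of degree $v_1+\dots+v_\alpha-\binom\alpha2$.*

*For any monic $q$ of degree $\alpha$, the vanishing statement and (5.2) hold for $D_n(q)$, with the last determinant replaced by $[\pi_{v_1},\dots,\pi_{v_\alpha}]_q$.*

*Remarks.* (1) For $\alpha=0,1$, the case $d=2$ is [6, Theorems 8 and 9], apart from the triangular case $k=-1$ included there. The case $d=0$, with $t$ replaced by $-t$, is [6, Theorems 10 and 11]. The excluded matrix $k=d=0$ is $1-t$ times the matrix for $k=0$, $d=1$, $t=0$, so it is covered as well.

(2) If $t\ne0$, and $t\ne1$ when $d=0$, then no $\gamma_i$ vanishes. The theorem then describes exactly when (1.1) is identically zero in $c$. By (2.7), the same holds for the zeroes listed in Theorems 1 and 2.

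(3) The sums $\Psi_v$ act on columns much as the telescoping combinations in [6] act on rows. Column operations have the advantage here that they do not depend on $\alpha$. The determinants (2.4) are of Toeplitz-plus-Hankel type; for general formulae with rational symbols, see [2].

*Proof.* Each $\pi_v$ is monic of degree $v$. The map $\rho$ permutes each interval $[Mp,(M+1)p-1]$. Indeed:

- lines 1, 2 and 5 reverse the residues $0,\dots,k$;
- line 4 maps its range decreasingly onto $k+1,\dots,\min(2k,p-1)$;
- line 3 maps its range increasingly onto $2k+1,\dots,p-1$.

Write $\Lambda(g)=\sum_{i\ge0}\Lambda_i(g)Z^i$, and let $\chi(\cdot)$ be $1$ or $0$ according as its argument is true or false. By (2.3),
$$\Lambda(e_v)=Z^{k+v}+\chi(1\le v\le k)Z^{k-v}-t\,\chi(v\ge k+d)Z^{k+v-p}.$$
For $v=Mp+r$, the sum defining $\Psi_v$ therefore telescopes to
$$\Lambda(\Psi_v)=Z^{k+v}+t^M\chi(1\le r\le k)Z^{k-r}-t^{M+1}\chi(r\ge k+d)Z^{k+r-p}.\tag{5.3}$$

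In line 2 we have $\Lambda(\Psi_{Mp-r})=Z^{k+Mp-r}-t^MZ^{k-r}$, which is also true for $M=0$. In line 4 we have $\Lambda(\Psi_{(M+1)p-r})=Z^{\rho(v)}+t^MZ^{k+r-p}$. Combining these with (5.3), we obtain
$$\Lambda(\pi_v)=\begin{cases}Z^{\rho(v)}&\text{in lines 1 and 3},\\Z^{\rho(v)}+Z^{k+v}&\text{in line 2},\\t\,Z^{\rho(v)}+Z^{k+v}&\text{in line 4},\\(\chi(M=0)-t)\,Z^{\rho(v)}+Z^{k+v}&\text{in line 5}.\end{cases}$$
In the last three cases $\rho(v)<k+v$. Thus Lemma 4 applies.

The number of $w<v$ with $\rho(w)>\rho(v)$ is $r$ in lines 1, 2 and 5, is $0$ in line 3, and is $r-k-1$ in line 4. Expressed in terms of the residue of $\rho(v)$, this gives (5.1) and its exception.

We have $|S|=\alpha$ in Lemma 4 if and only if $\max\rho^{-1}(\{0,\dots,n-1\})<n+\alpha$. For $k=0$ this always holds, since $\rho$ is the identity. For $k\ge1$, write $n=Mp+r$. The maximum is
$$Mp-1\ \text{ if }r=0,\qquad Mp+k\ \text{ if }1\le r\le k+1,\qquad(M+1)p-1\ \text{ if }r\ge k+2.$$
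In each case it is one less than the smallest integer which is at least $n$ and congruent to $0$ or $k+1$. This proves the vanishing criterion, the formula for $D_n(q)$, and, by (3.1), formula (5.2).

Finally, the coefficient of $(-c)^{v_1+\dots+v_\alpha-\binom\alpha2}$ in the Wronskian is
$$\det_{1\le i,j\le\alpha}\binom{v_i}{j-1}=\prod_{1\le i<j\le\alpha}\frac{v_j-v_i}{j-i}\ne0,$$
and no higher power of $c$ occurs. ∎

## 6. Main theorems, II

Let $(d,t)$ be one of the pairs (2.5), and let $p=2k+d>0$. Put
$$m_{2M}=Mp,\qquad m_{2M+1}=Mp+k+1.$$
Let $E$ be $1$, $z^{1/2}+tz^{-1/2}$ or $z-z^{-1}$, according as $d=2$, $1$ or $0$. Define
$$G_N=\sum_{s=0}^Nt^sz^{(N-2s)p/2},\qquad Q_N=\begin{cases}G_N&N\text{ even},\\E\,G_N&N\text{ odd}.\end{cases}\tag{6.1}$$
The substitution $z\mapsto z^{-1}$ multiplies $G_N$ by $t^N$ and $E$ by $t$. Hence $Q_N$ is a monic polynomial in $u$ of degree $m_N$.

Put $\theta=1$ for $(d,t)=(2,1),(1,-1)$, and $\theta=(-1)^k$ for $(d,t)=(1,1),(0,-1)$. Let
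$$\varepsilon_N=(-1)^{N\binom{k+1}2}\,\theta^{\lfloor N/2\rfloor}.$$

**Theorem 8.** *Let $n\ge1$, and let $q$ be monic of degree $\alpha$. Choose $N$ as in (3.5), and put $a=m_N-n$ and $b=\alpha-a$. If $a,b\ge0$, then*
$$\det_{0\le i,j\le n-1}\big(\mathcal L(u^{i+j}q)\big)=(-1)^{n\alpha}\,\varepsilon_N\,t^{(N-1)a}\,W_{a,b}(Q_{N-1},Q_N;q).\tag{6.2}$$
*Otherwise the determinant is zero. For $q=(u+c)^\alpha$, the left-hand side is $\det_{0\le i,j\le n-1}(\mu_{i+j+\alpha})$, with $\mu_m$ as in (2.6).*

*Remarks.* (1) For $(d,t)=(2,1)$ and $q=(u+c)^\beta F_{l+1}$, the left-hand side is $\det(\mathcal P^+_{i+j+\beta}(l,k))$, by (2.1) and (2.2). Thus (6.2) covers an arbitrary shift and an arbitrary starting height simultaneously.

(2) Chern and Shi [3] start from a Christoffel determinant of order $k+\alpha$ and use periodicity to eliminate $k$ of its columns. Theorem 8 uses only two consecutive polynomials $Q_N$, and needs no restriction on $\alpha$ or on the residue class of $n$.

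*Proof.* By (2.3), $\Lambda_i(g)$ is the constant term of $z^i(z^{-k}-tz^{k+d})g$. Since $t^2=1$,
$$(z^{-k}-tz^{k+d})\,G_N=z^{d/2}\big(t^Nz^{-(N+1)p/2}-t\,z^{(N+1)p/2}\big).$$
Multiply by $E$ if $N$ is odd. In both parities, the second summand then involves only positive powers of $z$, while the first has highest term $t^Nz^{1-m_{N+1}}$. Therefore $\Lambda_i(Q_N)=0$ for $0\le i<m_{N+1}-1$, and $\Lambda_{m_{N+1}-1}(Q_N)=t^N$.

By (2.7), the same holds with $\mathcal L(u^iQ_N)$ in place of $\Lambda_i(Q_N)$. (For $d=0$ we use here that $m_{N+1}-1\ge1$.) So Lemma 5 applies with $\eta_N=t^N$, the differences $\delta_M$ being alternately $k+1$ and $k+d-1$. In each of the four cases,
$$(-1)^{\binom{k+1}2+\binom{k+d-1}2}\,t^{k+d-1}=\theta,$$
so the two definitions of $\varepsilon_N$ agree. The last assertion follows by row and column operations which replace powers of $u$ by powers of $u+c$. ∎

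*Proof of Theorems 1 and 2.* For $(d,t)=(2,1)$ we have $m_N=NK$ and $Q_N=F_{(N+1)K}/F_K$. For $(d,t)=(0,-1)$, the $m_N$ and $Q_N$ are those of Theorem 2. In both cases $Q_N(-u)=(-1)^{m_N}Q_N(u)$ and $m_N-m_{N-1}\equiv k+1\pmod2$.

Insert the first formula of (3.3) into (6.2), and replace $Q_N(X-c)$ by $(-1)^{m_N}Q_N(c-X)$, and likewise for $Q_{N-1}$. Apart from $\varepsilon_Nt^{(N-1)a}$, the resulting sign has exponent
$$n\alpha+ab+m_N\alpha+a(k+1)\equiv a(\alpha+b+k+1)\equiv ak\pmod2.$$
This gives (1.2) and (1.3). ∎

*Proof of Theorem 3.* By (2.1) and (2.2), we have $\mathcal P^+_m(l,k)=\mathcal L((u+c)^mF_L)$ with $(d,t)=(2,1)$. By Theorem 8 with $q=F_L$, either $H_n=0$ or
$$H_n=\pm W_{a,b}(Q_{N-1},Q_N;F_L),\qquad Q_N=F_{(N+1)K}/F_K,\quad a+b=l.\tag{6.3}$$
This is an integer independent of $c$.

(ii) Reversal of paths shows that $H_n$ is symmetric in $k$ and $l$, so we may assume $l\le k$. For $n=jKL$ we can take $N=jL$ and $a=0$. Then
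$$H_n=\pm\prod_{s=1}^lQ_N\big(2\cos\tfrac{s\pi}L\big),\qquad Q_N(2\cos\vartheta)=\frac{\sin(N+1)K\vartheta}{\sin K\vartheta}.$$
For the $h-1$ values of $s$ with $L\mid sK$, the factor is $\pm(N+1)$. All other factors are $\pm1$, because $L\mid N$.

(i) We first show that $H_n\in\{0,\pm1\}$. The identity $F_KF_{L+1}-F_{K+1}F_L=F_{K-L}$ and Euclid's algorithm show that $F_K$ and $F_L$ generate the unit ideal of $\mathbb Z[u]$. Multiplication by $F_K$ therefore has determinant $\pm1$ on $\mathbb Z[u]/(F_L)$, and (6.3) becomes
$$H_n=\pm W_{a,b}(F_{NK},F_{(N+1)K};F_L).$$
If this is non-zero, then its absolute value is the index in $\mathbb Z[u]$ of the group
$$\mathcal M=\sum_{0\le j<a}\mathbb Z\,u^jF_{NK}+\sum_{0\le j<b}\mathbb Z\,u^jF_{(N+1)K}+F_L\,\mathbb Z[u].$$

Consider the map
$$\mathbb Z[z,z^{-1}]\to\mathbb Z[u],\qquad f\mapsto\frac{f(z)-f(z^{-1})}{z-z^{-1}}.$$
It is $\mathbb Z[u]$-linear and surjective, it sends $z^m$ to $F_m$, and its kernel is $\mathbb Z[u]=\bigcup_r\mathcal B(0,r)$. The preimage of $\mathcal M$ is thus the increasing union over $r$ of the groups
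$$\mathcal B(NK,a)+\mathcal B((N+1)K,b)+\mathcal B(L,r)+\mathcal B(0,r).$$
By Lemma 6, this union is saturated. Hence $\mathbb Z[u]/\mathcal M$ is torsion-free, and it is trivial if it is finite. This proves $H_n\in\{0,\pm1\}$.

It remains to determine $H_n$ modulo $2$ and to prove periodicity. A second application of (2.2) gives $\mathcal P^+_m(l,k)=g_0-g_2$ for $g=(u+c)^mF_KF_L$. Apply Theorem 7 with parameters $(k,d,t)=(0,2,1)$, for which $\pi_v=F_{v+1}$ and $\gamma_i=1$. Together with (2.7), it gives Christoffel's formula
$$H_n=(-1)^{n(k+l)}\,[F_{n+1},\dots,F_{n+k+l}]_{F_KF_L}.\tag{6.4}$$

By the Chinese remainder theorem,
$$\mathbb Z[u]/(F_KF_L)\cong\mathbb Z[u]/(F_K)\oplus\mathbb Z[u]/(F_L).$$
The two summands have the bases $F_1,\dots,F_k$ and $F_1,\dots,F_l$. We have $F_{-m}=-F_m$, and $F_{K+j}+F_{K-j}=e_jF_K$ for $j\ge1$. Consequently, modulo $F_K$,
$$F_{m+2K}\equiv F_m,\qquad F_m\equiv\pm F_{\langle m\rangle_K},\qquad F_0\equiv F_K\equiv0,$$
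and similarly modulo $F_L$. It follows that (6.4) has period $2KL$.

It also follows that, modulo $2$, the bracket in (6.4) is the determinant of the edge–vertex incidence matrix of $\Gamma_n$ with the column of $\circ$ removed. This matrix is non-singular modulo $2$ exactly when $\Gamma_n$ has no cycle. As $\Gamma_n$ has $k+l$ edges and $k+l+1$ vertices, this means that $\Gamma_n$ is a tree. ∎

## 7. Specialisations

We begin with a product formula, which extends [3, Theorem 1.4] to all $t$ and $d$.

**Corollary 9.** *In Theorem 7, let $1\le\alpha\le k+1$, and let $\alpha\le k$ if $d=0$. If $n=Mp$ or $n=Mp+k+1-\alpha$, then (1.1) equals*
$$(-1)^{n\alpha}\gamma_0\cdots\gamma_{n-1}\,\Psi_{Mp}(-c)^\alpha.$$

*Proof.* In both cases $v_i=Mp+i-1$. For $0\le r<\alpha$ we have $\pi_{Mp+r}=e_r\Psi_{Mp}$, and $[e_0,\dots,e_{\alpha-1}]_q=1$. ∎

Next we take $\alpha=2$ and $a=b=1$ in Theorem 8.

**Corollary 10.** *For each of the sequences (2.6), with $p>0$, and for $n=m_N-1\ge1$, we have*
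$$\det_{0\le i,j\le n-1}(\mu_{i+j+2})=\varepsilon_N\,t^{N-1}\big(Q_{N-1}Q_N'-Q_{N-1}'Q_N\big)(-c).$$

For $(d,t)=(1,-1)$, this evaluates separately the two residue classes for which [3, Theorem 1.8] gives only a linear relation.

Finally we set $c=2$, so that $\mathcal P_m(0,k)=\binom{2m}{m-k}$. The sequences (2.6) then satisfy $\mu_m=0$ for $m<k$, and
$$\mu_{j+k}=\frac p{2j+p}\binom{2j+p}j\quad\text{if }t=1,\qquad\qquad\mu_{j+k}=\binom{2j+p}j\quad\text{if }t=-1.\tag{7.1}$$
The first is the $p$-th convolution power of the Catalan numbers. Every $p\ge1$ occurs in both families.

Polynomial patterns in the Hankel determinants of these sequences were observed and conjectured by Cigler [4]; see also Wang and Xin [15]. For the binomial coefficients, a modular pattern was conjectured by Eğecioğlu, Redmond and Ryavec [8], and several residue classes were evaluated by Cigler and Tyson [7]. We determine the degree in every residue class and for every shift.

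Let $\beta_s=4^s|B_{2s}|/(2s)!$, where $B_{2s}$ is a Bernoulli number, and let $\beta_s^*=(4^s-1)\beta_s$. For $a,b\ge0$ put
$$\Omega(a,b)=\begin{cases}\det_{0\le i,j\le b-1}(\beta_{a-b+1+i+j})&a\ge b,\\[1mm]\det_{0\le i,j\le a-1}(\beta^*_{b-a+2+i+j})&a<b.\end{cases}$$
For $s\ge1$ we have
$$\beta_s=2\sum_{m\ge1}(m\pi)^{-2s},\qquad\beta_s^*=2\sum_{m\ge1}\big((m-\tfrac12)\pi\big)^{-2s}.$$
These are moments of positive measures with infinite support in $(0,\infty)$. Hence $\Omega(a,b)>0$.

Fix $\alpha\ge1$ and $\nu$, and let $n=Mp+\nu\ge1$. In Theorem 8 we may let $N$ increase by $2$ whenever $M$ increases by $1$. Then $a$, $b$ and the parity of $N$ do not depend on $M$. Put $(a_o,a_e)=(a,b)$ if $N$ is even, and $(a_o,a_e)=(b,a)$ if $N$ is odd. Put $\kappa=1$ if $t=1$, and $\kappa=2$ if $t=-1$.

**Corollary 11.** *Let $c=2$ and $\Delta_n=\det_{0\le i,j\le n-1}(\mu_{i+j+\alpha})$. If $a<0$ or $b<0$, then $\Delta_n=0$. Otherwise $\theta^M\Delta_{Mp+\nu}$ is a polynomial in $M$, with the following degree and growth as $M\to\infty$.*

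*(i) Let $(d,t)=(2,1)$ or $(1,-1)$, and put $a'=\max(a,b)$ and $b'=\min(a,b)$. Then the degree is exactly $a'(2b'+1)$, and*
$$|\Delta_n|\sim\kappa^{a_o}(2/p)^{a'}\,\Omega(a',b')\,n^{a'(2b'+1)}.$$

*(ii) Let $(d,t)=(1,1)$ or $(0,-1)$. If $a_e=0$, the polynomial is zero. Otherwise its degree is exactly $a_o(2a_e-1)$, and*
$$|\Delta_n|\sim\kappa^{a_o}\,\Omega(a_o,a_e-1)\,n^{a_o(2a_e-1)}.$$

*Remark.* The unshifted Hankel determinants of the sequences on the right of (7.1) correspond to $\alpha=k$. For the Catalan convolution powers the result reads as follows.

- If $p=2K$ and $1\le j\le(K+1)/2$, the degree is $(2j-1)(K-j)$ for $n\equiv j$ and $n\equiv1-j\pmod K$.
- If $p=2k+1$ and $1\le j\le k$, the degree is $(j-1)(p-2j)$ for $n\equiv j$ and $n\equiv1-j\pmod p$. The determinant vanishes for $n\equiv k+1$ when $k\ge1$.

For example, for $p=7$ and $n=7M+2$ we get $|\Delta_n|\sim n^3/3$.

*Proof.* Put $z^{1/2}=\sqrt{-1}\,\exp(\sqrt{-1}\,\varphi)$, so that $X=u+2=4\sin^2\varphi$, and let $J=N+1$. Summing the geometric series in (6.1) shows that $Q_N$ equals $\pm(-1)^{p\lfloor N/2\rfloor}$ times the entry of the following table. For fixed $k,d,t$, the sign $\pm$ depends only on the parity of $N$.

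| $(d,t)$ | $N$ even | $N$ odd |
|---|---|---|
| $(2,1)$ | $\sin Jp\varphi/\sin p\varphi$ | $\sin Jp\varphi/\sin p\varphi$ |
| $(1,-1)$ | $\sin Jp\varphi/\sin p\varphi$ | $2\cos\varphi\,\sin Jp\varphi/\sin p\varphi$ |
| $(1,1)$ | $\cos Jp\varphi/\cos p\varphi$ | $2\sin\varphi\,\sin Jp\varphi/\cos p\varphi$ |
| $(0,-1)$ | $\cos Jp\varphi/\cos p\varphi$ | $2\sin2\varphi\,\sin Jp\varphi/\cos p\varphi$ |

Every entry is an even function of $\varphi$, and its coefficients as a power series in $X$ are polynomials in $J$. When $M$ increases by $1$, the signs in front of the entries change the bracket in (6.2) by $(-1)^{p\alpha}$. This cancels the change in $(-1)^{n\alpha}$, while $\varepsilon_N$ is multiplied by $\theta$. Polynomiality follows.

For the growth, substitute $X=\xi/n^2$. Rescaling rows and columns shows that the bracket equals $n^{2ab}$ times the corresponding bracket in $\xi$, because $\binom\alpha2-\binom a2-\binom b2=ab$. We have $Jp=2n+O(1)$ and $\varphi=\frac{\sqrt\xi}{2n}\big(1+O(n^{-2})\big)$. The limits below are locally uniform in $\xi$, and hence hold coefficientwise.

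Put $\mathbf s=\sin\sqrt\xi/\sqrt\xi$ and $\mathbf c=\cos\sqrt\xi$. Then
$$\mathbf c/\mathbf s=1-\sum_{s\ge1}\beta_s\xi^s,\qquad\mathbf s/\mathbf c=\sum_{s\ge0}\beta^*_{s+1}\xi^s.$$
By (3.3), for all $a,b\ge0$,
$$|W_{a,b}(\mathbf s,\mathbf c;\xi^{a+b})|=\Omega(a,b).\tag{7.2}$$

In case (i), remove the factor $\kappa$ from the $a_o$ rows belonging to the polynomial of odd index. Both polynomials then have the form $\sin Jp\varphi/\sin p\varphi+O(1/n)$, for two consecutive values of $J$. Call them $R$ and $R'$, where $R$ occupies $a'$ rows and $R'$ occupies $b'$ rows. By the addition formula for the sine,
$$R/n\to(2/p)\,\mathbf s,\qquad R'-R\to\pm\mathbf c.$$
Since $b'\le a'$, row operations replace $R'$ by $R'-R$. Now (7.2) gives the stated asymptotics.

In case (ii), the polynomial of odd index is divisible by $X$. If $a_e=0$, the first column of the bracket therefore vanishes. Otherwise, the polynomial of even index tends to $\mathbf c$, and $n$ times the polynomial of odd index tends to $\kappa\,\xi\,\mathbf s$. Thus
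$$|\Delta_n|\,n^{a_o-2a_oa_e}\to\kappa^{a_o}\,|W_{a_o,a_e}(\xi\mathbf s,\mathbf c;\xi^\alpha)|.$$
Expansion along the first column turns the last bracket into $\pm W_{a_o,a_e-1}(\mathbf s,\mathbf c;\xi^{\alpha-1})$, and (7.2) applies again.

In both cases the limit is non-zero, so the degree is as stated. ∎

## 8. Concluding remarks and questions

**8.1. Characters at elements of finite order.** By Weyl's formula, the bracket in (6.4) is a symplectic character of rectangular shape. This kind of identification, asked for in [6, Section 8.1], is also made by Yu [16]. Theorem 3 says that the rectangular characters of $\mathrm{Sp}(2k+2l)$ take only the values $0,\pm1$ at an element with characteristic polynomial $(z^{2K}-1)(z^{2L}-1)/(z^2-1)^2$, provided that $K$ and $L$ are coprime. Hidaka and Itoh [11] prove a result of similar flavour for Schur polynomials at primitive roots of unity, also by a unimodularity argument. For which other shapes does the symplectic statement hold?

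**8.2. Starting heights with a common factor.** For $\gcd(K,L)>1$, formula (6.3) applies to every $n$, but we have reduced it to a closed form only for the orders in Theorem 3(ii). Can the remaining values be read off from a graph like $\Gamma_n$?

**8.3. A combinatorial derivation?** The left-hand side of (1.2) is a signed count of families of $n$ non-intersecting paths. The right-hand side suggests that all but $\min(a,b)$ of these paths can be eliminated. It would be interesting to see this directly.
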